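\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\D}{\mathcal{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Nd}{N_{\mathrm{dep}}}

\begin{document}

\title{A short proof of BRAVO for many-server QED systems\\ with finite buffers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the theorem of Daley, van Leeuwaarden and Nazarathy on the variance of departures from the $M/M/s/K$ queue in the QED (Quality and Efficiency-Driven) regime. The asymptotic variance-to-mean ratio is an average of a bounded function, and its limit follows by dominated convergence from a product formula, with no use of limit theorems for the Poisson distribution.
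\end{abstract}

\section{Introduction}

In the QED regime, which goes back to Halfin and Whitt \cite{HW}, a queue has many servers and a load close to its capacity. Consider the $M/M/s/K$ system with arrival rate $\lambda$, with $s$ servers each working at rate $\mu/s$, and with $K$ waiting places. Put $\rho=\lambda/\mu$. We let $s\to\infty$, with $\rho$ and $K$ depending on $s$ so that
\begin{equation}\label{scaling}
(1-\rho)\sqrt{s}\to\beta\in(-\infty,\infty),\qquad K/\sqrt{s}\to\eta\in[0,\infty).
\end{equation}

Write $\Nd(0,t]$ for the number of service completions in $(0,t]$, and for a fixed system let
\begin{equation}
\D:=\lim_{t\to\infty}\frac{\var \Nd(0,t]}{\E\,\Nd(0,t]}.
\end{equation}
Nazarathy and Weiss \cite{NW} found that in the $M/M/1/K$ queue, as $K\to\infty$, this ratio tends to the Poisson value $1$ if $\rho\ne1$ but to $\frac23$ if $\rho=1$. The effect is known as BRAVO (Balancing Reduces Asymptotic Variance of Outputs); for infinite buffers see \cite{AMNW,GW23}. Daley, van Leeuwaarden and Nazarathy \cite{DLN} computed the limit $\D_{\beta,\eta}$ of $\D$ in the QED regime, and their result is Theorem~\ref{main} below.

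The proof in \cite{DLN}, the only one we know of, starts from a formula of \cite{NW} for birth--death processes. It approximates Poisson probabilities using Stirling's formula, a local limit theorem with a rate, and the Berry--Esseen theorem. It then proves weak convergence of auxiliary measures and controls a sequence of integrands against them, first for $\rho=1$ and again for $\rho\neq1$. In this paper one dominated convergence argument, valid for all $\beta$, replaces these steps. We count states down from the full system and leave the stationary weights unnormalized, so that a single elementary product has to be estimated.

Let $J=s+K$, and let $V(t)\in\{0,\dots,J\}$ be the number of \emph{vacant} places at time $t$. From state $j$, an admitted arrival takes $V$ to $j-1$ at rate $\lambda$ (if $j\ge1$), and a departure takes it to $j+1$ at rate
\[
\nu_j=\mu\Big(1-\frac{(j-K)^+}{s}\Big),
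\]
where $x^+=\max(x,0)$. For $0\le j\le J$ define
\begin{equation}\label{weights}
w_j=\prod_{l=0}^{j-1}\frac{\nu_l}{\lambda},\qquad
W_j=\sum_{l=j}^{J}w_l,\qquad
r_j=\frac{W_j}{W_0\,w_j},
\end{equation}
and set all three equal to $0$ for $j>J$. Thus $w_0=r_0=1$, and $\{w_j/W_0\}$ is the stationary distribution of $V$. Because $\nu_l$ is non-increasing, $w_{j+l}\le w_jw_l$. Summing over $l\ge0$ gives $W_j\le w_jW_0$, so
\begin{equation}\label{bounded}
0\le r_j\le1 .
\end{equation}
For any initial distribution,
\begin{equation}\label{exact}
\D=\frac{\sum_{j=1}^J w_j\,[\,r_j^2+(1-r_j)^2\,]}{\sum_{j=1}^J w_j}
=1-\frac{2}{W_0-1}\sum_{j\ge0}w_j\,r_j(1-r_j).
\end{equation}
This is the formula of \cite{NW}, in the form given in \cite[(1.6)]{DLN} but with the states reversed. It is derived in \cite{NW} from the theory of Markovian arrival processes, and in greater generality in \cite{DNW} from regeneration and an explicit matrix inverse. We rely on neither derivation, since a short martingale argument gives \eqref{exact} directly.

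Section~\ref{sec:main} states the theorem and carries out the passage to the limit, which leaves one integral to be computed. Sections~\ref{sec:zero} and~\ref{sec:nonzero} compute it for $\beta=0$ and for $\beta\ne0$, and Section~\ref{sec:conc} has some closing remarks. The proof of \eqref{exact} is in the appendix.

\section{Main result}\label{sec:main}

As usual, $\phi$ is the standard normal density and $\Phi$ its distribution function.

\begin{theorem}[Daley, van Leeuwaarden and Nazarathy]\label{main}
Under \eqref{scaling}, $\D$ converges to a limit $\D_{\beta,\eta}$, given as follows.

{\rm(a)} If $\beta=0$, in particular if $\rho=1$, then
\begin{equation}\label{parta}
\D_{0,\eta}=\frac23-
\frac{\big(2-\frac{\pi}{2}\big)\eta+\sqrt{2\pi}\,\big(1-\log2-\frac{\pi}{12}\big)}
{\big(\eta+\sqrt{\pi/2}\,\big)^3}.
\end{equation}

{\rm(b)} If $\beta\ne0$, in particular if $\rho=1-\beta/\sqrt{s}$ with $\beta\neq0$, then
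\begin{equation}\label{partb}
\D_{\beta,\eta}=1-\frac{2\beta^2\e^{-\beta\eta}h^2}{\phi(\beta)}\,f+g,
\end{equation}
where
\begin{align*}
h&=\Big(1-\e^{-\beta\eta}+\frac{\beta\Phi(\beta)}{\phi(\beta)}\Big)^{-1},\\
f&=\int_{-\beta}^\infty\Big(1-\beta\e^{-\beta\eta}h\,\frac{\Phi(-u)}{\phi(u)}\Big)\Phi(-u)\dd u,\\
g&=2\e^{-\beta\eta}h\,(1+\e^{-\beta\eta}h)
\Big(1-\beta\eta-\e^{-\beta\eta}+(1-2\beta\eta\e^{-\beta\eta}-\e^{-2\beta\eta})h\Big).
\end{align*}
\end{theorem}

These are the formulae of Theorem~1 in the arXiv version of \cite{DLN}, where $\eta>0$ and $\rho=1-\beta/\sqrt s$ exactly; the slightly weaker hypothesis \eqref{scaling} costs nothing here. According to \cite{DNW}, some computations associated with this result were corrected in \cite{NP}. We have not seen that paper, and every formula above is derived afresh below.

Both parts come from one integral representation. For $y\ge0$ define the continuous counterparts of \eqref{weights},
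\begin{equation}\label{limits}
w(y)=\exp\Big(\beta y-\tfrac12\big[(y-\eta)^+\big]^2\Big),\qquad
W(y)=\int_y^\infty w(z)\dd z,\qquad
r(y)=\frac{c\,W(y)}{w(y)},
\end{equation}
where $c=1/W(0)$.

\begin{proposition}[Integral form of the limit]\label{prop}
Under \eqref{scaling},
\begin{equation}\label{integral}
\D\;\to\;\D_{\beta,\eta}=1-2c\int_0^\infty w(y)\,r(y)\big(1-r(y)\big)\dd y .
\end{equation}
\end{proposition}

\begin{proof}
Throughout the proof $j=\lfloor y\sqrt{s}\rfloor$ and $m=(j-K)^+$ are functions of $y\ge0$ and $s$. For $j\le J$, \eqref{weights} reads
\begin{equation}\label{product}
w_j=\rho^{-j}\prod_{l=0}^{m-1}\Big(1-\frac ls\Big).
\end{equation}
Fix $y$ and let $s\to\infty$. Then $j\le J$ eventually, $-j\log\rho\to\beta y$, and $m/\sqrt s\to(y-\eta)^+$. The logarithm of the product over $l$ is $-m(m-1)/(2s)+O(m^3/s^2)$. Hence $w_j\to w(y)$.

To dominate $w_j$, choose $C$ so that $\sqrt s\,|\log\rho|\le C$ and $K+2\le C\sqrt s$ for all $s$. Then $\rho^{-j}\le\e^{Cy}$ and $m-1\ge(y-C)\sqrt s$. Using $1-x\le\e^{-x}$ in \eqref{product}, we get
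\begin{equation}\label{dom}
w_j\le\exp\Big(Cy-\frac{m(m-1)}{2s}\Big)\le\exp\Big(Cy-\tfrac12\big[(y-C)^+\big]^2\Big).
\end{equation}
This holds trivially for $j>J$ as well, and the last expression is integrable in $y$ and free of $s$. By dominated convergence, for each $y\geq0$,
\[
\frac{W_j}{\sqrt s}=\int_{j/\sqrt s}^\infty w_{\lfloor z\sqrt s\rfloor}\dd z\;\to\;W(y).
\]
In particular $\sqrt s/W_0\to c$, and so $r_j\to r(y)$. Finally, \eqref{exact} can be written as
\[
\D=1-\frac{2\sqrt s}{W_0-1}\int_0^\infty w_j\,r_j(1-r_j)\dd y .
\]
By \eqref{bounded} the integrand lies between $0$ and $w_j$, so \eqref{dom} dominates it too, and \eqref{integral} follows.
\end{proof}

To evaluate \eqref{integral} we split the range at $\eta$ and use $wr=cW$. This gives $\D_{\beta,\eta}=1-2I_1-2I_2$, where
\begin{equation}\label{split}
I_1=c^2\int_0^\eta W(y)\big(1-r(y)\big)\dd y,\qquad
I_2=c^2\int_\eta^\infty W(y)\big(1-r(y)\big)\dd y .
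\end{equation}

\section{Proof of Theorem \ref{main}: the case $\beta=0$}\label{sec:zero}

Let $T(u)=\int_u^\infty\e^{-v^2/2}\dd v$ and $a=T(0)=\sqrt{\pi/2}$, so that $c=1/(\eta+a)$. On $[0,\eta]$ we have $w=1$, and $r=cW=1-cy$ decreases from $1$ to $ca$. Therefore
\[
I_1=\int_{ca}^1 v(1-v)\dd v=\frac16-\frac{c^2a^2}{2}+\frac{c^3a^3}{3}.
\]
At $y=\eta+u$ with $u\ge0$ we have $W=T(u)$ and $r=c\,\e^{u^2/2}T(u)$. Since $\int_0^\infty T(u)\dd u=\int_0^\infty v\e^{-v^2/2}\dd v=1$, Lemma~\ref{log2} below gives
\[
I_2=c^2-c^3a\log2 .
\]
Writing $c^2=c^3(\eta+a)$, we obtain
\[
1-2I_1-2I_2=\frac23-c^3\Big[(2-a^2)\eta+2a\Big(1-\log2-\frac{a^2}{6}\Big)\Big],
\]
which is \eqref{parta}. \qed

\begin{lemma}\label{log2}
$\displaystyle\int_0^\infty\e^{u^2/2}\,T(u)^2\dd u=a\log2$.
\end{lemma}

\begin{proof}
For $v>0$, $T(v)=\int_1^\infty v\e^{-v^2x^2/2}\dd x$. Hence, for $u\ge0$, by Tonelli's theorem,
\begin{equation}\label{owen}
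T(u)^2=2\int_u^\infty\e^{-v^2/2}\,T(v)\dd v
=2\int_1^\infty\frac{\e^{-u^2(1+x^2)/2}}{1+x^2}\dd x .
\end{equation}
Multiply by $\e^{u^2/2}$ and integrate over $u$, using $\int_0^\infty\e^{-u^2x^2/2}\dd u=a/x$. The result is
\[
2a\int_1^\infty\frac{\dd x}{x(1+x^2)}=a\Big[\log\frac{x^2}{1+x^2}\Big]_1^\infty=a\log2 .\qedhere
\]
\end{proof}

The identity \eqref{owen} is classical: it is a property of Owen's function \cite{Owen}, and a form of the Craig-type formula for the squared normal tail \cite{SD}. In \cite{DLN} the same integral is evaluated through two successive changes to polar coordinates.

\section{Proof of Theorem \ref{main}: the case $\beta\ne0$}\label{sec:nonzero}

For $y\ge\eta$ put $u=y-\eta-\beta\ge-\beta$. Completing the square in \eqref{limits} gives
\[
w(y)=\e^{\beta\eta}\frac{\phi(u)}{\phi(\beta)},\qquad
W(y)=\e^{\beta\eta}\frac{\Phi(-u)}{\phi(\beta)},\qquad
r(y)=c\,\frac{\Phi(-u)}{\phi(u)} .
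\]
It follows that
\[
\frac1c=\int_0^\eta\e^{\beta y}\dd y+W(\eta)
=\frac{\e^{\beta\eta}-1}{\beta}+\e^{\beta\eta}\frac{\Phi(\beta)}{\phi(\beta)}
=\frac{\e^{\beta\eta}}{\beta h}.
\]
Thus $c=\beta k$, where $k:=\e^{-\beta\eta}h$, and \eqref{split} gives
\[
I_2=\frac{c^2\e^{\beta\eta}}{\phi(\beta)}\,f=\frac{\beta^2\e^{-\beta\eta}h^2}{\phi(\beta)}\,f .
\]

For $0\le y\le\eta$,
\[
cW(y)=1-c\int_0^y\e^{\beta z}\dd z=1+k-k\e^{\beta y},\qquad
1-r(y)=(1+k)(1-\e^{-\beta y}).
\]
Consequently
\begin{align*}
I_1&=\beta k(1+k)\int_0^\eta\big[1+2k-(1+k)\e^{-\beta y}-k\e^{\beta y}\big]\dd y\\
&=-k(1+k)\Big[1-\beta\eta-\e^{-\beta\eta}+k\big(\e^{\beta\eta}-2\beta\eta-\e^{-\beta\eta}\big)\Big]
=-\frac g2 .
\end{align*}
So $1-2I_1-2I_2$ is the right-hand side of \eqref{partb}. \qed

\section{Conclusion}\label{sec:conc}

The first form of \eqref{exact} also accounts for the size of the BRAVO effect. As the appendix shows, the departure count differs by a bounded amount from a process with constant drift, in which each unit jump is shared between a departure and an arrival in the proportions $r_j$ and $1-r_j$. Sharing preserves the mean but lowers the contribution to the variance from $1$ to $r_j^2+(1-r_j)^2$. Thus $\D\ge\frac12$ in every finite system, a slight sharpening of \cite[(1.7)]{DLN}, where the bound $r(1-r)\le\frac14$ is already used.

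In the $M/M/1/K$ queue with $\rho=1$, the $w_j$ are all equal and the shares $r_j=1-j/(J+1)$ are evenly spaced. This gives $\int_0^1[r^2+(1-r)^2]\dd r=\frac23$ as $K\to\infty$. In the QED regime the same quantity is averaged with $r=r(Y)$, where $Y$ has density $c\,w$.

\appendix
\section{The asymptotic variance for a fixed system}

We prove \eqref{exact} by adding a bounded correction to $\Nd$ that makes its drift constant. This is the standard Poisson equation method; Glynn and Wang \cite{GW13} use it for boundary functionals of reflecting diffusions.

We need the following textbook property of compensated jump counts (see \cite{Bre}). Let $V$ be a finite Markov chain with jump rates $q_{jl}$, and let a process $Z$ start at $0$ and change by $b_{jl}$ whenever $V$ jumps from $j$ to $l$. Then $M(t)=Z(t)-\int_0^t\sum_{l} q_{V(u),l}\,b_{V(u),l}\dd u$ is a zero-mean martingale, and
\begin{equation}\label{isometry}
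\E\,M(t)^2=\E\int_0^t\sum_{l} q_{V(u),l}\,b_{V(u),l}^2\dd u ,
\end{equation}
where the sums are over $l\neq V(u)$.

For $1\le j\le J$, let $N_j^+(t)$ count the jumps $j-1\to j$ (departures) of the vacancy process in $(0,t]$, and let $N_j^-(t)$ count the jumps $j\to j-1$ (admitted arrivals). Put
\[
Z(t)=\sum_{j=1}^J\big[r_jN_j^+(t)+(1-r_j)N_j^-(t)\big].
\]
The jumps counted by $N_j^+$ and $N_j^-$ alternate, so $|N_j^+-N_j^-|\le1$. As $\Nd=\sum_jN_j^+$, \eqref{bounded} gives $|Z(t)-\Nd(0,t]|\le J$. The means of $Z(t)$ and $\Nd(0,t]$ therefore differ by at most $J$, and so do their standard deviations.

Since $\nu_jw_j=\lambda w_{j+1}$, the drift of $Z$ in state $j$ is
\[
\lambda(1-r_j)+\nu_jr_{j+1}
=\lambda-\lambda\,\frac{W_j-W_{j+1}}{W_0\,w_j}
=\frac{\lambda(W_0-1)}{W_0}=:\lambda^* .
\]
This includes the states $j=0$ and $j=J$, because $r_0=1$ and $\nu_J=W_{J+1}=0$. The drift is constant, so $M(t)=Z(t)-\lambda^*t$. Hence $\E Z(t)=\lambda^*t$ and $\var Z(t)=\E\,M(t)^2$.

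The law of $V(u)$ converges to the stationary distribution, under which the jumps $j-1\to j$ and $j\to j-1$ each occur at rate $\lambda w_j/W_0$. By \eqref{isometry},
\[
\frac{\var Z(t)}{t}\;\to\;\frac{\lambda}{W_0}\sum_{j=1}^Jw_j\big[r_j^2+(1-r_j)^2\big].
\]
Dividing by $\lambda^*=(\lambda/W_0)\sum_{j=1}^Jw_j$ gives the first equality in \eqref{exact}. The second follows from $r^2+(1-r)^2=1-2r(1-r)$ and $w_0=r_0=1$. \qed

\end{document}
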